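\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{cite}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{titlepage}
\title{Minimal separation of energy scales in hadron scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a lower bound on the energy at which soft hadron scattering becomes asymptotic. If $\sigma_{tot}\simeq C\ln^2s$, then unitarity, analyticity and crossing require $16\pi B-\sigma_{tot}\geq 4\pi^2C/3$ on average at high energies, $B$ being the forward slope. The ratio $Y=\sigma_{tot}/16\pi B$ therefore cannot settle within $\varepsilon\ll1$ of its unitarity limit before $\ln s\simeq 2\pi/\sqrt{3\varepsilon}$. A similar bound holds for the black disk limit of shadow scattering. Both constants are optimal. For amplitudes analytic at fixed impact parameter we also obtain finite--energy relations, including a sharp one for the energy of transition to reflective scattering.
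\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction}

Unitarity and analyticity restrict the limiting behavior of hadron cross--sections. It is much less clear what they imply for the energy at which that behavior sets in, a question with a long history \cite{wall}.

Troshin and Tyurin \cite{src} have proposed to measure this energy from the point $s_r$ where shadow scattering gives way to reflective scattering \cite{plb93}. With $\sqrt{s_r}\simeq5$ TeV, they expect the regime
\begin{equation}\label{asym}
\sigma_{tot}\sim\sigma_{el}\sim B\sim\ln^2s,\qquad \sigma_{inel}\sim\ln s,\qquad \rho\sim\ln^{-1}s,\qquad Y\to1
\end{equation}
at about $10\sqrt{s_r}$. Here $Y=\sigma_{tot}/16\pi B$ is the effective intensity of interaction \cite{int}. The factor of ten is an estimate, and no accuracy is attached to it. Our aim is to replace it by a derived relation between the energy and the accuracy.

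Earlier results do not supply such a relation. Unitarity bounds on the slope \cite{mm,int} refer to a single energy. They give $Y\leq1$ for a pure imaginary amplitude, and a reflecting disk with a sharp edge attains equality. The scaling theorem \cite{akm} concerns the leading order in $\ln s$, and the recent finite--energy bounds \cite{cgg} concern the size of $\sigma_{tot}$. Block et al.\ \cite{edge} inferred from fits to data that the disk has an edge of constant width, which delays the asymptotics. We show that a non-vanishing width follows from general principles, and we find its least value.

The mechanism is as follows. Write $f=(1-S)/2$ for a partial amplitude, so that absorption corresponds to real positive $f$. Its allowed values fill the convex set
\begin{equation}\label{omega}
\Omega_\theta=\{f:\ |f|^2\leq\re f\leq\theta\}.
\end{equation}
Here $\theta=1$ means unitarity alone, and $\theta=1/2$ excludes the reflective mode. An analytic function of energy with values in $\Omega_\theta$ cannot switch on arbitrarily fast. The edge of an {\it expanding} disk must therefore be spread out, and the spread contributes to $B$.

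The limit on the switching rate is the Schwarz--Pick lemma \cite{ahl}. Its use is borrowed from the signal model \cite{cemz} and the bound on chaos \cite{mss}. Smearing in momentum transfer is borrowed from \cite{smear}. To our knowledge, the resulting bounds on the slope and on the energy scale are new.

\section{Analyticity effects and the asymptotic scale}

We consider the crossing--even amplitude $T$ for spinless particles of mass $m$, for instance the half--sum of the $pp$ and $\bar pp$ amplitudes with spin neglected. Put $k^2=s/4-m^2$, $\nu=s+t/2-2m^2$, $y=\ln s$ in any fixed units, and
\begin{equation}\label{pw}
F(s,t)=\frac{T}{2ik\sqrt s}=\frac{4\pi}{k^2}\sum_l(2l+1)f_l(s)P_l\Big(1+\frac{t}{2k^2}\Big).
\end{equation}
Then $\sigma\equiv\sigma_{tot}=\re F(s,0)$. The slope of $d\sigma/dt$ is $B=2\re(F_t/F)$ at $t=0$, where $F_t=\partial_tF$. The real part of $T$ is kept throughout. We assume the following, with $s_1$ large.

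\begin{itemize}
\item[(a)] $f_l(s)\in\Omega_\theta$ for all $l$ and all $s\geq s_1$.
\item[(b)] For some $t_0>0$ the partial wave series for $\im T(s,t_0)$ converges and is bounded by a power of $s$.
\item[(c)] For each $q_0$ there is an $R$ such that, for $-q_0^2\leq t\leq0$, $T$ is analytic in $\nu$ in the region $\im\nu>0$, $|\nu|>R$. In the closure of this region it is continuous and polynomially bounded, uniformly in $t$, and $T(-\nu^*,t)=T(\nu,t)^*$. The same holds for $\partial_tT$ at fixed $\nu$ and $t=0$.
\item[(d)] $\sigma/\ln^2s\to C>0$, and $\partial_s\ln T(s,0)\to0$.
\end{itemize}
Conditions (b) and (c) are the standard high--energy properties coming from local field theory \cite{beg}, taken in pointwise form. Neither the Mandelstam representation nor analyticity at fixed impact parameter is assumed. The second part of (d) excludes only rapid oscillations, since for a smooth amplitude this derivative is $O(1/s)$.

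Define the distance from the limiting disk and the energy average by
\begin{equation}\label{avg}
D(s)=16\pi\theta B-\sigma=\Big(\frac\theta Y-1\Big)\sigma,\qquad
\bar X(y)=\frac2\pi\int_{s_1}^\infty\frac{s\,X(s')\,ds'}{s^2+s'^2}.
\end{equation}
The weight in $y'=\ln s'$ is $1/[\pi\cosh(y-y')]$. Our main result is the following.

\medskip\noindent
{\it Under conditions (a)--(d), for every $\beta>1$,}
\begin{equation}\label{main}
\liminf_{L\to\infty}\frac1{(\beta-1)L}\int_L^{\beta L}\bar D\,dy\ \geq\ 4V_\theta C,
\qquad V_1=\frac{\pi^2}3,\quad V_{1/2}=1+\frac{\pi^2}6.
\end{equation}
{\it Let $s_a(\varepsilon)$ be the lowest energy above which $\theta/Y-1\leq\varepsilon$, with $s_a=\infty$ if there is none. Then}
\begin{equation}\label{scale}
\liminf_{\varepsilon\to0}\ \sqrt\varepsilon\,\ln s_a(\varepsilon)\ \geq\ 2\sqrt{V_\theta}.
\end{equation}
{\it Neither constant can be increased, for either value of $\theta$.}
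\medskip

The bounds are proved in Section 2 and their optimality in Section 3. For the regime (\ref{asym}) they give
\begin{equation}\label{refl}
\frac{s_a}{s_r}\geq\exp\frac{2\pi/\sqrt3-o(1)}{\sqrt\varepsilon},\qquad
\limsup_{s\to\infty}\Big(\frac1Y-1\Big)\ln^2s\geq\frac{4\pi^2}3 .
\end{equation}
Any other fixed scale, such as the one where the cross--section begins to rise, may replace $s_r$ here. When $\rho\simeq\pi/\ln s$, the least asymptotic value of $1/Y-1$ is $4\rho^2/3$.

The case $\theta=1/2$ gives a test of the scattering mode. Suppose that $8\pi B-\sigma$ stays below $(4+2\pi^2/3)C$ by a fixed margin. Then reflective scattering must occur at arbitrarily high energies, even if $Y$ never reaches $1/2$.

\section{Growing cross--section and the width of the edge}

We first pass to impact parameters and relate $\bar B$ to absorptive quantities. Then we bound the rate of evolution at fixed impact parameter and convert that bound into a width. Constants $c>0$ may change from line to line.

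\paragraph{Impact parameter profile.}
Put $f(s,b)=f_l(s)$ for $l\leq kb<l+1$, and $b_l=(l+1/2)/k$. Laplace's integral gives $P_l(\cosh\alpha)\geq\frac13e^{l\alpha/2}$. Hence (a) and (b) imply $|f|\leq\min(1,s^{n}e^{-cb})$ for some $n$, and
\begin{equation}\label{mom}
\int b^j|f|\,d^2b=O(y^{j+2}),\qquad F(s,t\leq0)=O(y^2),\qquad F_t(s,0)=O(y^4).
\end{equation}
In particular $D=O(y^2)$. Direct summation gives
\begin{equation}\label{fwd}
F(s,0)=4\int f\,d^2b,\qquad F_t(s,0)=\int b^2f\,d^2b-\frac{F(s,0)}{8k^2}.
\end{equation}
Hilb's formula \cite{szego} states that $P_l(\cos\vartheta)=(\vartheta/\sin\vartheta)^{1/2}J_0((l+\frac12)\vartheta)+O(\vartheta^2)$, uniformly in $l$ for $\vartheta\leq\pi/2$. Consequently
\begin{equation}\label{hilb}
\big|P_l(1-q^2/2k^2)-J_0(qb_l)\big|\leq c\,(1+qb_l)\,q^2/k^2,\qquad 0\leq q\leq2k .
\end{equation}
Together with Eq.~(\ref{mom}) this yields, uniformly for $q\leq q_0$,
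\begin{equation}\label{four}
F(s,-q^2)=4\int f(s,b)J_0(qb)\,d^2b+O(s^{-1/3}).
\end{equation}

\paragraph{The averaged slope.}
Let $A(\nu,t)=T/i\nu$, $A_0=A(\nu,0)$ and $A_1=\partial_tA(\nu,0)$. These functions turn into their complex conjugates under $\nu\to-\nu^*$. On the right cut, by (d),
\[
A=F\,[1+O(1/s)],\qquad A_1=F_t+o(y^2),\qquad A_1/A_0=F_t/F+o(1).
\]
By the Phragm\'en--Lindel\"of principle, the logarithmic bounds (\ref{mom}) on $A$ and $A_1$ extend to the region in (c).

The function $e^{-A_0}$ grows more slowly than any exponential and tends to zero along both cuts. It therefore tends to zero uniformly in the half--plane. Thus $\re A_0\to\infty$, and $A_1/A_0$ is analytic and logarithmically bounded at large $|\nu|$.

Apply Cauchy's theorem with the kernel $s/[\pi(\nu^2+s^2)]$ to each of the three functions $X=A_0$, $A_1$, $A_1/A_0$. The fixed inner semicircle contributes $O(1/s)$. Replacing $\nu$ by $s'$ changes the kernel by a relative amount $O(1/s)$. Hence $X(is)=\overline{\re X}+o(1)$. Since $\bar\sigma/y^2\to C$, we obtain
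\begin{equation}\label{slope}
\bar B=2\,\overline{\re F_t}\,/\,\bar\sigma+o(1).
\end{equation}

\paragraph{Rate of evolution.}
Choose a radial probability density $\varphi({\bf b})$ whose Fourier transform $\hat\varphi$ vanishes for $q\geq q_0$. One can take the normalized square of a rapidly decreasing function with compact Fourier support. By rescaling, $\tau=\int b^2\varphi\,d^2b$ can be made arbitrarily small at the price of a large $q_0$. We keep $\varphi$ fixed until the end.

The convolution $f_\varphi=\varphi*f$ lies in $\Omega_\theta$ by convexity. Define
\[
g(y,b)=\overline{\re f_\varphi}\,/\theta,\qquad\text{so that}\quad 0\leq g\leq1,\quad |\partial_yg|\leq g .
\]
Introduce also the increasing functions on $(0,1)$
\begin{equation}\label{eta}
\eta(\gamma)=\ln\frac\gamma{1-\gamma}\quad(\theta=1),\qquad
\eta(\gamma)=\ln\frac{\gamma(2-\gamma)}{2(1-\gamma)}\quad(\theta=1/2).
\end{equation}
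The map $f\mapsto w=\exp\eta(f/\theta)$ sends the interior of $\Omega_\theta$ conformally onto $\re w>0$. Explicitly, $w=(1-S)/(1+S)$ in the first case and $w=(S^{-1}-S)/2$ in the second. We claim that
\begin{equation}\label{speed}
|\partial_y\eta(g)|\leq1+o(1),
\end{equation}
uniformly over those $b$ for which $g$ lies in a given compact subset of $(0,1)$.

Set $f_\varphi(s',b)=0$ for $|s'|<s_1$ and $f_\varphi(-s',b)=f_\varphi(s',b)^*$. Fix $\zeta$ with $\im\zeta>0$. For $-q_0^2\leq t\leq0$, Cauchy's theorem gives
\[
\int_{|\nu|>R}\frac{s\,A(\nu,t)\,d\nu}{(\nu-s\zeta^*)^2}=O(1/s),
\]
where the integral runs along the real axis. On the two cuts $\nu=\pm s'+O(1)$. Replacing $\nu$ by $\pm s'$ in the kernel, and $A$ by $F$ or $F^*$, costs $O(y^3/s)$. Inserting Eq.~(\ref{four}) costs $O(s^{-1/3})$. Now multiply by $\hat\varphi(q)J_0(qb)\,q/8\pi$ and integrate over $q\leq q_0$. Since $|J_0|\leq1$, we find
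\begin{equation}\label{sum}
\int_{-\infty}^\infty\frac{f_\varphi(sx,b)\,dx}{(x-\zeta^*)^2}\to0\qquad(s\to\infty),\quad\text{uniformly in } b .
\end{equation}

Take any sequences $s_n\to\infty$ and $b_n$ along which $g$ stays in the compact set. Let $h_n(\zeta)$ be the Poisson integral of $f_\varphi(s_nx,b_n)$ in the upper half--plane. It is harmonic, takes values in $\Omega_\theta$, and satisfies
\[
h_n(ie^v)=\theta\,g(\ln s_n+v,b_n).
\]
Equation (\ref{sum}) says that $\partial h_n/\partial\zeta^*\to0$. A subsequence therefore converges locally uniformly, together with its derivatives, to a holomorphic function $h$.

The value $h(i)$ is interior to $\Omega_\theta$, so all values of $h$ are interior. Thus $w=\exp\eta(h/\theta)$ has positive real part and is real on the imaginary axis. The Schwarz--Pick lemma gives $|w'(i)|\leq w(i)$. As the sequences were arbitrary, Eq.~(\ref{speed}) follows.

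\paragraph{Width of the edge.}
Let $\mu(\gamma)$ be the area of the set where $g>\gamma$, and put
\[
M_0=\int g\,d^2b=\int_0^1\mu\,d\gamma,\qquad M_1=\int\pi b^2g\,d^2b,\qquad W^2=2M_1-M_0^2 .
\]
Among sets of area $\mu$, the centered disk has the least integral of $\pi b^2$, namely $\mu^2/2$. Therefore
\begin{equation}\label{var}
W^2\geq\int_0^1\mu^2d\gamma-M_0^2=\|\mu-M_0\|^2,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(0,1)$.

Convolution with $\varphi$ preserves $M_0$ and adds $\pi\tau M_0$ to $M_1$. Equations (\ref{fwd}) and (\ref{slope}) then give
\begin{equation}\label{E}
4\theta M_0=\bar\sigma,\qquad E\equiv\frac{4\theta W^2}{M_0}=\bar D+8\pi\theta\tau+o(1).
\end{equation}

Let $\chi\geq0$ be smooth with compact support in $(0,1)$, normalized by $\int\chi\eta'\,d\gamma=1$. Consider a weighted mean of the areas,
\[
N(y)=\int_0^1\chi\eta'\mu\,d\gamma=\int d^2b\int_0^{g(y,b)}\chi\eta'\,d\gamma .
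\]
By Eq.~(\ref{var}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{N1}
|N-M_0|\leq\|\chi\eta'\|\,W .
\end{equation}
Next, $\int\chi(g)\,d^2b=\int\chi'\,(\mu-M_0)\,d\gamma$, because $\chi$ vanishes at both ends. Using Eq.~(\ref{speed}),
\begin{equation}\label{N2}
\frac{dN}{dy}=\int\chi(g)\,\partial_y\eta(g)\,d^2b\leq\big(\|\chi'\|+o(1)\big)\,W .
\end{equation}

To optimize $\chi$, let $\eta_0=\int_0^1\eta\,d\gamma$ and $V=\|\eta-\eta_0\|^2$. The function
\[
\chi_*(\gamma)=\frac1V\int_0^\gamma(\eta_0-\eta)\,d\gamma'
\]
is nonnegative and vanishes at both ends. It has the required normalization, and $\|\chi_*'\|^2=1/V$. It can be approximated in the norm $\|\chi'\|$ by nonnegative smooth functions of compact support. The normalization integral equals $\int\chi'(\eta_0-\eta)\,d\gamma$ and is continuous in this norm. So $\|\chi'\|^2$ can be taken arbitrarily close to $1/V$.

The variance $V$ is the second derivative at $p=0$ of $\ln\int_0^1e^{p\eta}d\gamma$. In the two cases the integral equals
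\[
\Gamma(1+p)\Gamma(1-p)\qquad\text{and}\qquad
2^{-1-p}\,\frac{\Gamma(1+p)\,\Gamma(\frac{1-p}2)}{\Gamma(\frac{3+p}2)} .
\]
This gives $V=\pi^2/3$ and $V=1+\pi^2/6$, that is, $V=V_\theta$.

\paragraph{Averaging over energy.}
By Eq.~(\ref{E}),
\[
4\theta M_0=(C+o(1))\,y^2,\qquad 4\theta W=(1+o(1))\,y\sqrt{CE}.
\]
Let $\omega$ be a smooth probability density supported in $(1,\beta)$, and let $\langle\cdot\rangle_L$ denote the mean over $L\leq y\leq\beta L$. Multiply Eq.~(\ref{N2}) by $4\theta\,\omega(y/L)/(Ly)$ and integrate over $y$.

On the left we integrate by parts and use Eq.~(\ref{N1}). The derivative of the weight is $O(L^{-3})$. The term $M_0$ gives $2C+o(1)$, and the remainder is $O(1/L)\langle\sqrt E\rangle_L$. Since $\langle\sqrt E\rangle_L\leq\langle E\rangle_L^{1/2}$, the result is
\[
2\sqrt C+o(1)\leq\big[(\beta-1)\,(\max\omega)\,\|\chi'\|+o(1)\big]\,\langle E\rangle_L^{1/2}.
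\]
Let $L\to\infty$, and then let $(\beta-1)\max\omega\to1$ and $\|\chi'\|^2\to1/V_\theta$. With Eq.~(\ref{E}) we get
\[
\liminf_{L\to\infty}\,\langle\bar D\rangle_L\geq4V_\theta C-8\pi\theta\tau .
\]
The left side does not depend on $\varphi$, so we may let $\tau\to0$. This proves Eq.~(\ref{main}).

Finally, suppose that $\ln s_a(\varepsilon)<L\equiv a/\sqrt\varepsilon$ for a constant $a$ along a sequence $\varepsilon\to0$. Then $D\leq\varepsilon\sigma$ for $y>L$, while $D=O(y^2)$ everywhere. For $\beta L\leq y\leq\beta^2L$ this gives
\[
\bar D\leq\varepsilon\bar\sigma+O\big(L^2e^{-(\beta-1)L}\big)\leq\beta^4a^2C+o(1).
\]
Equation (\ref{main}) requires $\beta^4a^2\geq4V_\theta$ for every $\beta>1$. This proves Eq.~(\ref{scale}).

\section{U--matrix amplitudes and optimality}

We now construct amplitudes which obey (a)--(d) and come arbitrarily close to both bounds. Let $G$ be the inverse function of $\eta$. In terms of $w=e^\eta$,
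\[
G=\frac w{1+w}\quad(\theta=1),\qquad G=1+w-\sqrt{1+w^2}\quad(\theta=1/2).
\]
The first is the rational $U$--matrix form used in \cite{src,plb93}.

Take $0<\Delta<\delta<1$, $M=20/\Delta$ and $0<2\kappa<(1-\delta)/M$. In arbitrary units of length, put $\xi=\ln(-i\nu)$ and
\begin{gather}
f^0(\nu,b)=\theta\,G\big(\Delta[\xi-\sqrt{b^2+1}\,]\big),\nonumber\\
A(\nu,t)=4\int f^0(\nu,b)\,J_0(b\sqrt{-t})\,d^2b+\frac{(-i\nu)^{-\delta}}{\kappa^2-t}.\label{model}
\end{gather}
The second term is negligible in the forward observables. Its role is to secure unitarity in the far tail of the partial waves. Condition (c) is evident for $T=i\nu A$.

\paragraph{Partial waves.}
Write $f_l=f_l^{(1)}+f_l^{(2)}$ for the two terms, using
\[
f_l=\frac1{8\pi}\int_0^{2k}F(s,-q^2)\,P_l(1-q^2/2k^2)\,q\,dq .
\]
In the physical region $s/2\leq\nu\leq s$. The function $f^0$ and its derivatives in ${\bf b}$ and $\xi$ are $O(\min(1,|w|))$. So the first term of $A$ and its $\xi$--derivative are $O(y^2(1+q)^{-n})$ for every $n$. Replacing $\nu$ by $s$ and using Eq.~(\ref{hilb}), we get
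\begin{equation}\label{near}
f_l^{(1)}=f^0(s,b_l)+O\big((1+b_l)\,y^2/s\big).
\end{equation}

The first term is also analytic in $z=\cos\vartheta$ in the ellipse $|\im\vartheta|\leq\Delta/2k$. Indeed, there $|\im q|<3\Delta/4$ and $\arg\nu=O(1/k)$, and the term is $O(s^\Delta)$. By Bernstein's theorem it differs on $[-1,1]$ from a polynomial of degree less than $l$ by $O(ks^\Delta e^{-\Delta l/2k})$. Hence
\begin{equation}\label{far}
f_l^{(1)}=O\big(s^3e^{-\Delta b_l/2}\big).
\end{equation}

The second term contributes $p(z)/[2k^2(z_0-z)]$ to $F$, where
\[
z_0=1+\frac{\kappa^2}{2k^2},\qquad p(z)=\frac{\nu\,(-i\nu)^{-\delta}}{2k\sqrt s},\qquad \nu=k^2(3+z)+2m^2 .
\]
The function $p$ is analytic and $O(s^{-\delta})$ for $|z|\leq2$. Separating the pole gives
\[
f_l^{(2)}=\frac{p(z_0)\,Q_l(z_0)}{8\pi}+O(s^{-\delta}e^{-cl}).
\]
From $Q_l(\cosh\alpha)=\int_0^\infty(\cosh\alpha+\sinh\alpha\cosh v)^{-l-1}dv$, with $v\leq1$ kept for the lower bound, we have $\frac12e^{-2\kappa b_l}\leq Q_l(z_0)\leq cy$ at large $s$. Thus $f_l^{(2)}=O(ys^{-\delta})$ for all $l$, and for $b_l\geq2y$
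\begin{equation}\label{slack}
|f_l^{(2)}|\geq c\,s^{-\delta}e^{-2\kappa b_l},\qquad \arg f_l^{(2)}=\pi\delta/2+o(1).
\end{equation}

\paragraph{Unitarity.}
There are three ranges of $l$ to consider at large $s$.

For $b_l\leq2y$ we have $\arg w=-\pi\Delta/2$ and $cs^{-\Delta}\leq|w|\leq s^\Delta$. The distance of $f^0$ from the boundary of $\Omega_\theta$ is at least $c\min(|w|,|w|^{-1})\geq cs^{-\Delta}$. This follows from the expansions of $G$ at $w=0$ and $w=\infty$, and from compactness in between. The distance exceeds both $|f_l^{(2)}|$ and the error in Eq.~(\ref{near}) by a growing factor.

For $2y\leq b_l\leq My$, the value $f^0=\theta w(1+o(1))$ is small and has argument $-\pi\Delta/2+o(1)$. The error in Eq.~(\ref{near}) is $o(|f_l^{(2)}|)$, because $\delta+2\kappa M<1$.

For $b_l\geq My$, Eqs.~(\ref{far}) and (\ref{slack}) give $f_l^{(1)}=o(|f_l^{(2)}|)$.

In the last two ranges $f_l$ is uniformly small and satisfies $\re f_l\geq c|f_l|$. So $f_l\in\Omega_\theta$ in all three ranges, which is (a). The exponential decrease in $b_l$ gives (b) for small $t_0$. By a choice of the unit of length, $t_0$ can be given any prescribed value.

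\paragraph{Forward observables.}
Integrate by parts in $x=\sqrt{b^2+1}$, extend the integral to $x=-\infty$, and shift the contour by $i\,\im\xi$. Up to terms decreasing as a power of $|\nu|$,
\[
A_0=4\pi\theta\int_0^1Z\,d\gamma,\qquad A_1=\frac{\pi\theta}2\int_0^1Z^2d\gamma,\qquad Z=\Big(\xi-\frac{\eta(\gamma)}\Delta\Big)^2-1 .
\]
Hence (d) holds with $C=4\pi\theta$, and
\begin{equation}\label{sharp}
D=4\pi\theta\,\re\frac{\int Z^2d\gamma-(\int Z\,d\gamma)^2}{\int Z\,d\gamma}+o(1)\ \longrightarrow\ \frac{4V_\theta C}{\Delta^2}.
\end{equation}
It follows that $\sqrt\varepsilon\ln s_a(\varepsilon)\to2\sqrt{V_\theta}/\Delta$. Letting $\Delta\to1$ proves that Eqs.~(\ref{main}) and (\ref{scale}) are optimal.

For $\theta=1$ these amplitudes have $\rho\simeq\pi/\ln s$. Their inelastic overlap function $\re w/|1+w|^2$ is concentrated on a ring of fixed width at $b\simeq y$. They therefore display all the dependencies (\ref{asym}), and the bounds remain optimal within that regime.

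The examples are not required to obey full three--channel crossing or low--energy unitarity. Optimality is claimed in the class (a)--(d).

\section{Transition energy and finite--energy relations}

Equation (\ref{scale}) is asymptotic and gives no number at a specified energy. Numbers can be obtained in the impact parameter setting of \cite{src} under one further assumption.

We identify $\nu$ with $s$, take $F=4\int fJ_0\,d^2b$ as exact, and write $f=u/(1+u)$. We assume that at fixed $b$ the function $u$ is analytic for $\im\nu>0$, with
\[
u(-\nu^*)=u(\nu)^*,\qquad |\arg u|\leq\pi\Delta/2,\qquad 0<\Delta\leq1 .
\]
Here $\Delta=1$ is unitarity alone. Small $\Delta$ describes a nearly imaginary scattering amplitude, the approximation adopted in \cite{src}.

Let $\bar\sigma$ and $\bar B$ now denote $F$ and $2F_t/F$ at $\nu=is$, $t=0$. They equal the averages (\ref{avg}) with $s_1=0$ whenever these two functions are bounded by a power of $\ln(2+|\nu|)$. Put $\bar Y=\bar\sigma/16\pi\bar B$.

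The Schwarz--Pick lemma for $u^{1/\Delta}$ shows that $g=f(is,b)$ obeys $|\partial_yg|\leq\Delta\,g(1-g)$. By Eq.~(\ref{var}),
\[
\Big|\frac{dM_0}{dy}\Big|\leq\Delta\int_0^1(1-2\gamma)(\mu-M_0)\,d\gamma\leq\frac{\Delta W}{\sqrt3}.
\]
Since $1/\bar Y-1=W^2/M_0^2$, at {\it every} energy
\begin{equation}\label{finite}
\frac1{\bar Y}-1\ \geq\ \frac{3\lambda^2}{\Delta^2},\qquad \lambda=\frac{d\ln\bar\sigma}{d\ln s}.
\end{equation}

Suppose, for example, that at the energy considered $\bar\sigma$ already follows the law $C\ln^2(s/s_r)$, counted from the transition energy. Even for $\Delta=1$, we then have $\bar Y<0.64$ at $\sqrt s=10\sqrt{s_r}$. The value $\bar Y=0.9$ requires $\sqrt s>180\sqrt{s_r}$. For a slow growth, $\lambda\simeq0.1$, the bound is weak unless $\Delta$ is small too.

The transition energy also limits the central amplitude directly. The shadow mode $\re f\leq1/2$ is the same as $|u|\leq1$. Suppose that at some $b$ we have $|u|\leq1$ for $0<s<s_r$, and $|u|\geq U>1$ for all $s>s_U$, where $s_U>s_r$. Then
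\begin{equation}\label{ell}
\ln U\leq\frac{\pi\Delta}2\,\frac{\mathsf K'}{\mathsf K}<\Delta\ln\frac{4s_U}{s_r},
\end{equation}
where $\mathsf K$ and $\mathsf K'$ are the complete elliptic integrals of modulus $s_r/s_U$. The second inequality is the standard bound on the Gr\"otzsch modulus \cite{ahl}.

The first follows from the classical rectangle argument. It suffices to treat $\Delta=1$, replacing $u$ by $u^{1/\Delta}$. We may also take $\ln u$ bounded, replacing $u$ by $(u+\epsilon)/(1+\epsilon u)$ and letting $\epsilon\to0$ at the end. The map $\nu=s_r\,\mathrm{sn}(x+iv)$ sends the rectangle $|x|<\mathsf K$, $0<v<\mathsf K'$ onto the half--plane. Its bottom side goes to $|\nu|<s_r$ and its top side to $|\nu|>s_U$. By the Cauchy--Riemann equations,
\[
\frac d{dv}\int_{-\mathsf K}^{\mathsf K}\ln|u|\,dx=\arg u\big|_{x=-\mathsf K}-\arg u\big|_{x=\mathsf K}\leq\pi .
\]
Integration over $v$ gives $2\mathsf K\ln U\leq\pi\mathsf K'$, as claimed. Equality in the first relation of Eq.~(\ref{ell}) is attained by $u=\exp[-i\pi\Delta(x+iv)/2\mathsf K]$.

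For $\sqrt{s_U}=10\sqrt{s_r}$ we obtain $U<400^\Delta$. Unitarity and analyticity thus allow nearly complete reflection at the center by 50 TeV. A nearly imaginary amplitude does not allow it: $\Delta=0.1$ gives $U<1.83$, which corresponds to $f\simeq0.65$.

\section*{Conclusion}

The rise of the total cross--section itself delays the asymptotic regime. A disk whose radius grows as $\ln s$ has an edge of a least width, fixed by analyticity. This edge keeps $16\pi B-\sigma_{tot}$ at or above $4\pi^2C/3$ on average. For shadow scattering it keeps $8\pi B-\sigma_{tot}$ at or above $(4+2\pi^2/3)C$. Both statements follow from conditions (a)--(d) without a choice of unitarization scheme, and both constants are optimal.

The relation between the two energy scales proposed in \cite{src} therefore depends on the observable and on the accuracy. For the amplitude at a given impact parameter, the minimal separation from $s_r$ is a power of the coupling $U$, Eq.~(\ref{ell}). For the effective intensity it is exponential in $1/\sqrt\varepsilon$, Eq.~(\ref{refl}). An energy ten times above the transition can mark well developed reflection at the center. The global observables approach their limits no faster than an inverse power of $\ln s$, at best as $1-Y\simeq4\pi^2/(3\ln^2s)$.

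\end{document}
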